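# The relaxation time of an open Jackson network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponential rate of convergence to equilibrium of every ergodic open Jackson network of single-server queues, up to a factor 8 that is independent of the number of nodes, the routing and the loads. The answer is the Perron root of an explicit $d\times d$ matrix, and no reversibility is assumed. We also compute the essential spectral radius in every dimension, answering a question of Ignatiouk-Robert and Tibi. We find the relaxation time exactly for all feed-forward networks and for networks with a dominant bottleneck. In general the bottleneck formula is wrong, by a factor that can grow linearly in $d$.

## 1. Introduction

### 1.1 The model

The network has nodes $1,\dots,d$, a row vector $\lambda\ge 0$ of external arrival rates, and a substochastic routing matrix $R=(p_{ij})$ of spectral radius less than one. Put
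$$K=I-R,\qquad G=K^{-1},\qquad \nu=\lambda G,$$
and assume that every throughput $\nu_i$ is positive. Node $i$ serves at rate $\mu_i(n)$ when it holds $n$ customers. The rates are bounded, $\mu_i(0)=0$, and $\mu_i(n)>0$ for $n\ge1$.

We assume ergodicity. The queue-length process $X_t$ on $\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$, then has stationary law $\pi=\bigotimes_i\pi_i$ with $\pi_i(n)\propto \nu_i^n/(\mu_i(1)\cdots\mu_i(n))$. Let $P_t=e^{tL}$ be its semigroup and $\Pi f=\pi(f)$. The **relaxation time** $T$ is defined by
$$\frac1T=-\lim_{t\to\infty}\frac1t\log\|P_t-\Pi\|_{L^2(\pi)\to L^2(\pi)} .$$

The *isolated queue* $i$ is the birth–death chain with birth rate $\nu_i$ and death rates $\mu_i(n)$. Let $\gamma_i$ be its spectral gap, assumed positive, and let $v_i=\nu_i/\operatorname{Var}_\pi(x_i)$. With $\Gamma=\operatorname{diag}(\gamma_i)$, $V=\operatorname{diag}(v_i)$, and spr denoting spectral radius, define
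$$T_\gamma=\operatorname{spr}(G\Gamma^{-1}),\qquad T_v=\operatorname{spr}(GV^{-1}).$$

The network is **single-server** if $\mu_i(n)=\mu_i$ for all $n\ge1$. In that case put $\rho_i=\nu_i/\mu_i$ and $b_i=\rho_i^{-1/2}-1$. Then
$$\gamma_i=(\sqrt{\mu_i}-\sqrt{\nu_i})^2=\nu_ib_i^2,\qquad v_i=\mu_i(1-\rho_i)^2=(1+\sqrt{\rho_i})^2\gamma_i\le4\gamma_i .$$
The **bottleneck time** of a single-server network is
$$T_b=\max_i\tau_i,\qquad \tau_i=G_{ii}/\gamma_i .$$

### 1.2 Previous results

The speed of convergence of such networks is the problem that motivates the duality theory of Lorek and Szekli [14]. The best previous results known to us are the following.

* **Finiteness.** Single-server networks converge exponentially fast, by Fayolle, Malyshev, Menshikov and Sidorenko [8].
* **Exact rates.** For queues in series, Blanc [2] conjectured that the relaxation time is that of the slowest isolated queue, and proved this for $d=2$. Dieker and Warren [7] proved it for any number of queues in series. The expectation that a bottleneck governs general networks is recorded in [15]; see also [3].
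* **Poincaré constants.** Bounds on $\mathrm{Gap}=\inf_f\langle f,-Lf\rangle/\operatorname{Var}_\pi f$ are given in [6, 13, 15, 17], and for closed networks in [9]. One always has $T\le1/\mathrm{Gap}$. However, Gap sees only the symmetrized network, and the ratio of the two sides is unbounded.
* **The essential spectral radius.** This is the infimum $r_e$ of all $r>0$ for which some finite set $\Lambda$ satisfies
$$\int_0^\infty r^{-t}\,\mathbb P_x(X_t=y,\ X\text{ avoids }\Lambda\text{ on }[0,t])\,dt<\infty\quad\text{for all }x,y\notin\Lambda .$$
For single-server networks with $d\le2$, Ignatiouk-Robert [11] proved $r_e=e^{-1/T_b}$. Ignatiouk-Robert and Tibi [12] proved $r_e\ge e^{-1/T_b}$ for all $d$. They raised the question of equality and established it for special routings.
* **Diffusion analogues.** Explicit upper bounds on convergence times of reflected Brownian motion are given in [1, 4].

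### 1.3 New results

**Theorem 1 (the relaxation time up to a constant).**

(a) Every network satisfies $T\le 2T_\gamma$. More precisely, suppose that $\beta>0$ and that a positive row vector $\ell$ satisfies $\ell K\ge\beta\,\ell\,\Gamma^{-1}$. Then, with $r_i=\ell_i/\nu_i$,
$$\|P_t-\Pi\|\le\sqrt{\max_i r_i/\min_i r_i}\;e^{-\beta t/2}\qquad(t\ge0).$$

(b) If every $\mu_i(\cdot)$ is nondecreasing and concave on $\mathbb N$, as for multi-server nodes, then $T\ge T_v$.

In particular, every single-server network satisfies
$$\boxed{\,T_v\le T\le 8\,T_v\,}$$

**Theorem 2 (the essential spectral radius).** For every single-server network:

(a) $r_e=e^{-1/T_b}$, and the spectrum of $-L$ in $\{\operatorname{Re}\zeta<1/T_b\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

(b) $T\ge T_b$, and $T$ equals the relaxation time in the sense of [2, 7]:
$$1/T=-\limsup_{t\to\infty}t^{-1}\log|P_t(0,0)-\pi(0)| .$$

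**Theorem 3 (exact values).** Consider a single-server network.

(a) If the routing graph has no directed cycles other than self-loops, then $T=T_b$.

(b) If some node $k$ satisfies $\sum_{j\ne k}\sqrt{\tau_j}\le\frac13\sqrt{\rho_k\tau_k}$, then
$$T=T_b=\frac{G_{kk}}{(\sqrt{\mu_k}-\sqrt{\nu_k})^2}.$$
With the other parameters fixed, this applies whenever $\mu_k$ is close enough to $\nu_k$.

(c) With $\kappa=\max_ib_i/\min_ib_i$, one always has
$$\sqrt{T_v}\le\sqrt T\le\sqrt{T_v}+\sqrt{\kappa T_b}.$$
Hence $T/T_v\to1$ along any sequence of networks with $\kappa T_b/T_v\to0$.

**Example.** Take $d$ identical servers in series, and return each customer from the last to the first with probability $1/2$. Then $T_b=2/\gamma$ and $T_v=1/(v(1-2^{-1/d}))$. So $T>T_b$ at every load once $d\ge6$. Theorem 3(c) gives
$$T=\frac{d}{v\log2}\,\bigl(1+O(d^{-1/2})\bigr)$$
uniformly in the load. The test function $\sum_i x_i\sin\frac{\pi i}{d+1}$ shows that $1/\mathrm{Gap}$ is at least of order $d^2/v$. Thus the bottleneck formula and the Poincaré bound miss $T$ in opposite directions, each by a factor of order at least $d$.

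The upper bound extends to unreliable networks under the *skipping* rule of [18]. Let the set $S$ of working nodes be an autonomous irreducible Markov chain, with stationary law $\pi_0$ and Poincaré constant $\gamma_0$. Queues at failed nodes are frozen, and a customer routed to a failed node is immediately routed onward.

**Corollary 4.** If $p_{\rm up}=\min_j\pi_0(j\in S)>0$, the unreliable network has relaxation time at most $(2T_\gamma+1/\gamma_0)/p_{\rm up}$.

We do not know whether the factor 2 in Theorem 1(a) can be removed. Theorem 3(a,b) gives sufficient conditions for $T=T_b$, not a characterization.

**Methods.** The main new device is a weighted martingale norm in which the nodes are revealed in decreasing order of $\ell_i/\nu_i$. Martingale decompositions are classical in the study of spectral gaps [16], and passing to an equivalent norm is the principle of hypocoercivity [19]. Section 4 uses second-class customers, a network form of the gradient intertwining in [5]. Section 5 follows the pattern of the HVZ theorem for many-body Schrödinger operators [10].

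## 2. Preliminaries

Norms and inner products are those of $L^2(\pi)$. Let $\nabla_if(x)=f(x+e_i)-f(x)$ and $D_if=\sum_jK_{ij}\nabla_jf$. The generator is
$$Lf(x)=\sum_i\lambda_i\nabla_if(x)-\sum_i\mu_i(x_i)\,D_if(x-e_i).$$
Since the rates are bounded, $\nabla_i$ and $L$ are bounded on $L^2(\pi)$. The relations $\pi(x+e_i)\mu_i(x_i+1)=\nu_i\pi(x)$ and $\lambda=\nu K$ give
$$-\langle\phi,Lf\rangle=\sum_i\nu_i\langle\nabla_i\phi,D_if\rangle. \tag{1}$$
This is the open-network version of an identity in [9].

For a nonempty set $S$ of nodes, the routing chain observed only on $S$ has a substochastic transition matrix $R^S$, and $K^S:=I-R^S=(G_{SS})^{-1}$. Let $\sigma\ge0$ be a row vector, and let $\sigma^S$ be the result of routing the mass $\sigma$ until it first lies in $S$. Then $(\sigma G)_S=\sigma^SG_{SS}$, so
$$(\sigma G)_S\,K^S=\sigma^S\ge\sigma_S . \tag{2}$$

The ratio $G_{ij}/G_{jj}$ is the probability of ever reaching $j$ from $i$, so $G_{ij}\le G_{jj}$. Applying this to the reversed routing matrix $(\nu_jp_{ji}/\nu_i)_{i,j}$ gives $\nu_iG_{ij}\le\nu_jG_{ii}$. For single-server networks, the geometric mean of these two bounds is
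$$G_{ij}\le\nu_j\,b_ib_j\sqrt{\tau_i\tau_j}. \tag{3}$$

## 3. The upper bound

**Proof of Theorem 1(a).** Relabel the nodes so that $r_1\ge\dots\ge r_d$, and put $r_{d+1}=0$. Let $E_k$ be conditional expectation under $\pi$ given $x_1,\dots,x_k$, with $E_0=\Pi$. Let $\Delta_k=E_k-E_{k-1}$. For real $f$ define
$$\mathcal N(f)=\sum_{k=1}^dr_k\|\Delta_kf\|^2=\sum_{k=1}^d(r_k-r_{k+1})\operatorname{Var}(E_kf).$$
Then $r_d\operatorname{Var}f\le\mathcal N(f)\le r_1\operatorname{Var}f$.

Let $f$ evolve under $P_t$, and put $n_j(k)=\|E_k\nabla_jf\|^2$. Since $\pi$ is a product measure, $\nabla_iE_k=E_k\nabla_i$ for $i\le k$, while $\nabla_iE_k=0$ for $i>k$. So (1) gives
$$-\frac{d}{dt}\operatorname{Var}(E_kf)=2\sum_{i\le k}\sum_j\nu_iK_{ij}\langle E_k\nabla_if,E_k\nabla_jf\rangle\ge\sum_{i\le k}\sum_j\nu_iK_{ij}\bigl(n_i(k)+n_j(k)\bigr),$$
because $K_{ij}\le0$ for $i\ne j$. The row sums of $K$ are nonnegative, so we may drop the terms $n_i(k)$. Thus
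$$-\frac{d}{dt}\operatorname{Var}(E_kf)\ge\sum_j\chi_j(k)\,n_j(k),\qquad \chi_j(k):=\sum_{i\le k}\nu_iK_{ij}.$$

For $k<j$ we have $\chi_j(k)\le0$. For $k\ge j$ we have $\chi_j(k)\ge(\nu K)_j\ge0$. Moreover $n_j(k)$ is nondecreasing in $k$. In both cases, therefore,
$$\chi_j(k)\,n_j(k)\ge\chi_j(k)\,n_j(j).$$
Next, $\sum_k(r_k-r_{k+1})\chi_j(k)=\sum_ir_i\nu_iK_{ij}=(\ell K)_j$. Hence
$$-\frac{d}{dt}\mathcal N(f)\ge\sum_j(\ell K)_j\,\|\nabla_jE_jf\|^2. \tag{4}$$

The Poincaré inequality of the isolated queue $j$, applied to $E_jf$ in the variable $x_j$, says that $\nu_j\|\nabla_jE_jf\|^2\ge\gamma_j\|\Delta_jf\|^2$. By the hypothesis on $\ell$, the right side of (4) is at least $\beta\mathcal N(f)$. So $\mathcal N(P_tf)\le e^{-\beta t}\mathcal N(f)$, which gives the norm bound.

Finally, for $0<\beta<1/T_\gamma$ take $\ell=\nu\sum_{n\ge0}(\beta\Gamma^{-1}G)^n$. Then $\ell>0$ and $\ell K=\lambda+\beta\ell\Gamma^{-1}$. Letting $\beta\uparrow1/T_\gamma$ gives $T\le2T_\gamma$. ∎

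**Proof of Corollary 4.** While the working set is $S$, the queues have a generator satisfying (1) with $K$ replaced by $K^S$, extended by zeros. In particular $\pi_0\otimes\pi$ is stationary.

Besides (1), the proof of (4) used only that $K$ has nonpositive off-diagonal entries, $K\mathbf 1\ge0$ and $\nu K\ge0$. By (2) these properties hold for $K^S$, and also $(\ell K^S)_j\ge(\ell K)_j$ for $j\in S$.

Define $\mathcal N$ as before on $L^2(\pi_0\otimes\pi)$, with every $E_k$ conditioning on $S$ as well. The generator of $S$ commutes with each $\Delta_j$. Therefore
$$-\frac d{dt}\mathcal N(f)\ge\sum_jr_j\bigl\langle\Delta_jf,\ \bigl[\beta\mathbf 1_{\{j\in S\}}+2\gamma_0(I-\Pi_0)\bigr]\Delta_jf\bigr\rangle,$$
where $\Pi_0$ averages over $S$.

Consider the bracketed operator on $L^2(\pi_0)$. If node $j$ never fails, it is at least $\beta$. Otherwise it preserves the span of $\mathbf 1_{\{j\in S\}}$ and $\mathbf 1_{\{j\notin S\}}$, where its trace is $\beta+2\gamma_0$ and its determinant is $2\beta\gamma_0\pi_0(j\in S)$. On the orthogonal complement it is at least $2\gamma_0$.

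So $\mathcal N$ decays at rate at least $2\beta\gamma_0p_{\rm up}/(\beta+2\gamma_0)$. The remaining component $E_0f$ evolves by the chain $S$ alone, and its variance decays at rate at least $2\gamma_0$. Let $\beta\uparrow1/T_\gamma$. ∎

## 4. Convexity and the lower bound

In this section the rates are nondecreasing and concave. Put $w_i(x)=\mu_i(x_i+1)-\mu_i(x_i)\ge0$ and $W=\operatorname{diag}(w_i)$. Direct computation gives
$$\nabla_iLf=L\nabla_if-w_iD_if. \tag{5}$$
Thus $\nabla P_t=\mathcal P_t\nabla$, where $\mathcal P_t=e^{t(L-WK)}$ is a substochastic kernel on $\mathbb N^d\times\{1,\dots,d\}$. It describes $X_t$ together with a second-class customer, who leaves node $i$ at rate $w_i(X_t)$ and is routed by $R$. In particular $P_t$ preserves increasing functions.

Let $\mathcal C$ be the closed convex cone of all $f\in L^2(\pi)$ such that, at every $x$:

* $D_if(x)\ge0$ for all $i$;
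* the matrix $(\nabla_i\nabla_jf(x))_{i,j}$ is entrywise nonnegative and positive semidefinite.

Functions in $\mathcal C$ are increasing, because $\nabla f=G\,Df$. The total population $|x|=\sum_ix_i$ lies in $\mathcal C$.

For $\sigma\in\mathbb R_+^d$, let $L^\sigma=L+\sum_i\sigma_i\nabla_i$ be the generator with arrival rates $\lambda+\sigma$, and let $P_t^\sigma=e^{tL^\sigma}$. The operator $L^\sigma$ is bounded on $L^2(\pi)$ and also satisfies (5).

**Lemma 5.** If $f\in\mathcal C$, then $P_t^\sigma f\in\mathcal C$, and $\sigma\mapsto P_t^\sigma f(x)$ is convex for each $x$.

*Proof.* We use the following consequence of the Lie–Trotter and Duhamel formulas. If two bounded operators generate semigroups preserving a closed convex cone, so does their sum, and this remains true with a source term in the cone.

Let $f_t=P_t^\sigma f$, $h=(D_if_t)_i$ and $M=(\nabla_i\nabla_jf_t)_{i,j}$. From (5),
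$$\partial_th=L^\sigma h-KWh,\qquad \partial_tM=L^\sigma M-WKM-M(WK)^\top+Z,$$
where $Z$ is diagonal with $Z_{ii}(x)=-\nabla_iw_i(x)\,h_i(x+e_i)$.

The matrices $e^{-tKW}$ and $e^{-tWK}$ are entrywise nonnegative. Hence $h\ge0$, and then $Z\ge0$ by concavity. Both $P_t^\sigma$ and $M\mapsto e^{-tWK}Me^{-t(WK)^\top}$ preserve entrywise nonnegativity and positive semidefiniteness. So $f_t\in\mathcal C$.

Now let primes denote derivatives in $\sigma$ along a direction $y\in\mathbb R^d$, and put
$$\widehat M=\begin{pmatrix}M&\nabla f_t'\\(\nabla f_t')^\top&f_t''\end{pmatrix},\qquad A=\begin{pmatrix}-WK&0\\y^\top&0\end{pmatrix}.$$
We have $\partial_t\nabla f_t'=(L^\sigma-WK)\nabla f_t'+My$ and $\partial_tf_t''=L^\sigma f_t''+2y^\top\nabla f_t'$. Together with the equation for $M$, these read
$$\partial_t\widehat M=L^\sigma\widehat M+A\widehat M+\widehat MA^\top+\operatorname{diag}(Z,0).$$
The matrix $\widehat M$ is positive semidefinite at $t=0$, so by the same principle it remains so. Hence $f_t''\ge0$. ∎

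**Proof of Theorem 1(b).** Let $f_t=P_t|x|$, and put
$$y_j=\frac{\operatorname{Cov}(x_j,f_t)}{\operatorname{Var}(x_j)},\qquad a_j=\pi(\nabla_jf_t).$$
Taking $\phi=x_j$ in (1) gives $\dot y=-VKa$.

We claim that $a\le y$. Let $P^{(j)}_t$ be the semigroup of the isolated queue $j$, and let $u=\int_0^\infty(P^{(j)}_tx_j-\pi(x_j))\,dt$. Identity (1) for that queue gives $\operatorname{Cov}(x_j,F)=\nu_j\pi_j(\nabla u\,\nabla F)$ for every $F\in L^2(\pi_j)$. Taking $F=x_j$ shows that $\operatorname{Var}(x_j)=\nu_j\pi_j(\nabla u)$.

Now take $F=\mathbb E_\pi[f_t\mid x_j]$. By Lemma 5, both $\nabla u$ and $\nabla F$ are nondecreasing. Chebyshev's association inequality gives
$$\operatorname{Cov}(x_j,f_t)\ge\nu_j\pi_j(\nabla u)\,\pi_j(\nabla F)=\operatorname{Var}(x_j)\,a_j,$$
which is the claim.

Let $\ell\ge0$ be a left Perron vector of $GV^{-1}$, so that $\ell VK=\ell/T_v$. Then $\ell\dot y=-\ell a/T_v\ge-\ell y/T_v$. Since $y(0)=\mathbf 1$, we get $\ell y(t)\ge(\ell\mathbf 1)e^{-t/T_v}$. As $\ell y(t)\le C\|P_t-\Pi\|$, this proves $T\ge T_v$. ∎

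For single servers, $v_i\le4\gamma_i$ implies $T_\gamma\le4T_v$. This completes Theorem 1.

## 5. The essential spectrum: proof of Theorem 2(a)

From now on the network is single-server. Put $\theta=1/T_b$, $c=\sum_i(\lambda_i+\mu_i)$ and $q=1-\theta/c\in(0,1)$. Write $z^x=\prod_iz_i^{x_i}$.

For a set $S$ of nodes, let $L_S$ be the generator on $\mathbb Z^S\times\mathbb N^{S^c}$ in which the servers in $S$ work at all times. Define the nonnegative matrix
$$B_S(x,y)=(I+L_S/c)(x,y)\,(1+b)^{y-x}.$$
Each step of $B_S$ changes each coordinate by at most one. On $\ell^2$, the matrix $B_\emptyset$ is unitarily equivalent to $I+L/c$ on $L^2(\pi)$. Let $\|\cdot\|_\infty$ denote the supremum of the row sums, and let $\Lambda_{S,N}=\{x:x_j\le N\text{ for all }j\notin S\}$.

**Step 1: an eigenfunction for each $S\neq\emptyset$.** Let $u$ be the column vector equal to $K^Sb_S$ on $S$ and to $0$ elsewhere. Then $Gu$ is the harmonic extension of $b_S$ for the routing chain. So $z=1+Gu$ satisfies $z\ge1$, and $z_i=1+b_i$ on $S$. Since $D_iz^x=u_iz^x$,
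$$L_Sz^x=-\theta_Sz^x,\qquad\theta_S=\sum_{i\in S}u_i\Bigl(\frac{\mu_i}{z_i}-\nu_i\Bigr)=\sum_{i,j\in S}\nu_ib_iK^S_{ij}b_j .$$
Using $2b_ib_j\le b_i^2+b_j^2$ off the diagonal,
$$\theta_S\ge\frac12\sum_{i\in S}b_i^2\bigl[(\nu_SK^S)_i+\nu_i(K^S\mathbf 1)_i\bigr].$$
By (2), both terms in the bracket are nonnegative, and each sums over $S$ to $C_S:=\sum_j\lambda^S_j$. For $i\in S$ we also have $\nu_i=\sum_j\lambda_j^SG_{ji}\le C_SG_{ii}$. Choosing $i\in S$ with $b_i$ smallest gives $\theta_S\ge b_i^2\nu_i/G_{ii}\ge\theta$.

Hence $(I+L_S/c)^n(x,y)\le q^nz^{x-y}$. Because $z=1+b$ on $S$, there is a constant $C_N$ with
$$B_S^n(x,y)\le C_Nq^n\qquad(x,y\in\Lambda_{S,N}). \tag{6}$$

**Step 2: induction on $S$.** We show that $\lim_n\|B_S^n\|_\infty^{1/n}\le q$ for every nonempty $S$. For the full set of nodes this follows from (6), since each row of $B_S^n$ has at most $(2n+1)^d$ nonzero entries.

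Suppose the claim holds for all strict supersets of $S$. Let $B_{S,N}$ be the restriction of $B_S$ to the complement of $\Lambda_{S,N}$. At any point of that complement, some $j\notin S$ has $x_j>N$, and this server stays busy for the next $N$ steps. Therefore
$$\|B_{S,N}^N\|_\infty\le\max_{j\notin S}\|B_{S\cup\{j\}}^N\|_\infty .$$
Given $q'>q$, we can thus choose $N$ and $C$ so that
$$\|B_{S,N}^n\|_\infty\le C(q')^n\qquad(n\ge0). \tag{7}$$
If $S\ne\emptyset$, split each path at its first and last visits to $\Lambda_{S,N}$. Use (6) for the middle part. Use (7) for the outer parts and for paths with no visit. This gives $\|B_S^n\|_\infty\le C'(n+1)^2(2n+1)^d(q')^n$, which completes the induction.

Estimate (7) now holds for $S=\emptyset$ too, and $\Lambda_{\emptyset,N}$ is finite. By uniformization, the transition probabilities of $X$ killed on this set are $O(e^{-c(1-q')t})$. Hence $r_e\le e^{-\theta}$.

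By the finite range of the steps, (7) also gives $\|B^n_{\emptyset,N}\|_{\ell^2}\le C(2n+1)^d(q')^n$. The difference $B_\emptyset-B_{\emptyset,N}$ has finite rank. By the analytic Fredholm theorem, the resolvent of $I+L/c$ is meromorphic outside the closed disc of radius $q$, with poles of finite rank. Since $\operatorname{Re}\zeta<\theta$ implies $|1-\zeta/c|>q$, the spectral assertion follows.

**Step 3: the reverse inequality.** The bound $r_e\ge e^{-\theta}$ is in [12]. We prove a more specific statement, which is needed in Section 6.

Choose $k$ with $\tau_k=T_b$. Put
$$s^*=\frac{\nu_kb_k}{G_{kk}},\qquad z_j=1+\frac{b_kG_{jk}}{G_{kk}},\qquad\eta=\nu+s^*G_{k\cdot}\,.$$
Here $z$ is the vector of Step 1 for $S=\{k\}$, and $\theta_{\{k\}}=\theta$. By (3), both $z_j-1$ and $\eta_j/\nu_j-1$ are at most $b_j$. For $j\ne k$ their product is strictly less than $b_j^2$, because transience gives $G_{jk}G_{kj}<G_{jj}G_{kk}$. Hence $\eta_jz_j<\mu_j$ for $j\ne k$, whereas $\eta_kz_k=\mu_k$.

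Take the Doob transform of $L_{\{k\}}$ by $z^x$. Its arrival rates are $\lambda_jz_j$, and a busy node $i$ sends customers to $j$ at rate $\mu_ip_{ij}z_j/z_i$. The nodes $j\ne k$ form a Jackson network with service rates $\mu_j$. Since $\eta=\lambda+s^*e_k+\eta R$, its throughputs are $\eta_jz_j$, so it is positive recurrent.

In its equilibrium, the flow into $k$ is $z_k(\eta_k-s^*)$ and the flow out of $k$ is $\eta_k(z_k-b_k/G_{kk})$. These are equal. So the $k$th coordinate, observed at successive returns of the other coordinates to $0$, is an integrable random walk with mean zero. (If $d=1$, it is itself a symmetric walk.) By the Chung–Fuchs theorem the transformed chain is recurrent, that is,
$$\int_0^\infty e^{\theta t}\,e^{tL_{\{k\}}}(0,0)\,dt=\infty .$$

Let $\theta'>\theta$. Then some $t_0>0$ satisfies $e^{t_0L_{\{k\}}}(0,0)>e^{-\theta't_0}$. The inequality persists if paths are confined to a large box $[-N,N]^d$. Translate these loops to $x=ne_k$ with $n>N$, concatenate them, and hold still for the remaining time. For the original network this gives
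$$\mathbb P_x\bigl(X_t=x,\ \text{queue }k\text{ stays}\ge n-N\text{ on }[0,t]\bigr)\ge e^{-ct_0}e^{-\theta't}. \tag{8}$$
As $n$ is arbitrary, $r_e\ge e^{-\theta}$. ∎

## 6. The principal eigenfunction

Put $\alpha=1/T$, and let $L^2_0$ be the mean-zero subspace of $L^2(\pi)$. Since $L$ is bounded, $\alpha$ is the smallest real part in the spectrum of $-L$ on $L_0^2$.

**Proof of Theorem 2(b).** Let $p_0(t)=P_t(0,0)-\pi(0)$. The function $f=-\mathbf 1_{\{0\}}$ is increasing, with $\nabla_jf=\mathbf 1_{\{0\}}$ for every $j$. Hence
$$p_0(t)=\pi(P_tf)-P_tf(0)\ge\pi(x+e_i)\,\nabla_iP_tf(x)\ge\pi(x+e_i)\,\mathcal P_t\bigl((x,i),(0,j)\bigr).$$
Also $\mathcal P_1((y,j),(0,j))\ge e^{-\mu_j}P_1(y,0)>0$. So every entry of $\mathcal P_t$ is at most a constant, depending on the entry, times $p_0(t+1)$.

Let $\alpha_0=\sup\{\beta:\int_0^\infty e^{\beta t}p_0(t)\,dt<\infty\}$. Clearly
$$\alpha\le-\limsup_{t\to\infty}t^{-1}\log p_0(t)\le\alpha_0 .$$
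The second-class customer cannot leave a nonempty queue. So (8) is a lower bound for $\mathcal P_t((x,k),(x,k))$, and $\alpha_0\le\theta$.

Let $\phi$ and $g$ be finitely supported, with $\pi(\phi)=0$. Then $\langle\phi,P_tg\rangle$ is a finite linear combination of entries of $\mathcal P_t$. Its Laplace transform $\langle\phi,(-L-\zeta)^{-1}g\rangle$ therefore extends analytically to $\operatorname{Re}\zeta<\alpha_0$.

The resolvent on $L_0^2$ is meromorphic in this half-plane, by Section 5. The functions $\phi$ are dense in $L^2_0$, as are the functions $g-\pi(g)$. So the resolvent has no poles there, and $\alpha=\alpha_0\le\theta$. ∎

**Lemma 6.** If $\alpha<\theta$, there is a nonconstant $f\in\mathcal C$ with $\pi(f)=0$ and $-Lf=\alpha f$.

*Proof.* Let $f_0=|x|-\pi(|x|)$. By Lemma 5,
$$F(\beta):=\int_0^\infty e^{\beta t}P_tf_0\,dt=(-L-\beta)^{-1}f_0\in\mathcal C\cap L^2_0\qquad(\beta<\alpha).$$
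The function $|x|+\mathbf 1_{\{0\}}$ is increasing, so $-P_tf_0(0)\ge p_0(t)\ge0$. The Laplace transform $-F(\beta)(0)$ therefore has abscissa of convergence exactly $\alpha$.

By Landau's theorem, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. Since $F$ is meromorphic near $\alpha$, it has a pole there, of some order $n\geq1$. Take $f=\lim_{\beta\uparrow\alpha}(\alpha-\beta)^nF(\beta)$. ∎

## 7. Exact values: proof of Theorem 3

If $\alpha=\theta$, then $T=T_b$ and all three assertions follow from this and Theorem 1(b). So assume $\alpha<\theta$, and take $f$ from Lemma 6. In parts (a) and (b) we derive a contradiction.

### 7.1 Feed-forward networks

Label the nodes so that $p_{ij}=0$ for $j>i$. Let $k$ be the smallest index with $\nabla_kf\not\equiv0$. Then $D_kf=(1-p_{kk})\nabla_kf=\nabla_kf/G_{kk}$. As $f$ is increasing, $F=\mathbb E_\pi[f\mid x_k]$ is not constant. Taking $\phi=F$ in (1) gives
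$$\alpha\|F\|^2=\frac{\nu_k}{G_{kk}}\|\nabla_kF\|^2\ge\frac{\gamma_k}{G_{kk}}\|F\|^2\ge\theta\|F\|^2,$$
a contradiction. This proves (a).

### 7.2 Testing against geometric measures

Call a row vector $\eta$ *admissible* if $0\le\eta_j<\nu_j(1+b_j)$ for all $j$. Let $\pi^\eta$ be the product of geometric laws with ratios $\eta_j/\mu_j$. Its density with respect to $\pi$ is proportional to $(\eta/\nu)^x$ and lies in $L^2(\pi)$. Put
$$\Phi(\eta)=\pi^\eta(f),\qquad a_j(\eta)=\pi^\eta(\nabla_jf)\ge0,\qquad m_j(\eta)=\frac{\eta_j}{\mu_j-\eta_j}<\frac1{b_j}.$$
The function $\Phi$ is increasing, and $\Phi(\nu)=0$. It is supermodular because $\nabla_i\nabla_jf\ge0$.

Using the density as $\phi$ in (1) gives
$$\alpha\Phi(\eta)=\sum_j(\eta_j-\nu_j)\,\pi^\eta(D_jf)=\sum_j\bigl((\eta-\nu)K\bigr)_j\,a_j(\eta). \tag{9}$$
Write $\eta^{j\to y}$ for $\eta$ with its $j$th coordinate replaced by $y$. Memorylessness of the geometric law gives
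$$\Phi(\eta)-\Phi(\eta^{j\to0})=m_j(\eta)\,a_j(\eta). \tag{10}$$
For admissible $\eta=\nu+sG_{k\cdot}$ with $s>0$, (9) reads $\alpha\Phi(\eta)=sa_k(\eta)$. Hence
$$\Phi(\eta^{k\to0})=\bigl(1-\alpha m_k(\eta)/s\bigr)\,\Phi(\eta). \tag{11}$$

### 7.3 A dominant bottleneck

Let $\varepsilon=\sum_{j\ne k}\sqrt{\tau_j/\tau_k}\le\sqrt{\rho_k}/3$, so that $\theta=1/\tau_k$. Take $\eta=\nu+sG_{k\cdot}$ with $0<s<s^*=1/(\tau_kb_k)$. By (3), $\eta$ is admissible and $\eta_j-\nu_j<\varepsilon\nu_jb_j$ for $j\ne k$.

As $s\uparrow s^*$, we have $s/m_k(\eta)\to\theta>\alpha$. By (11) we may fix $s$ so that
$$\Phi(\eta^{k\to0})\ge0. \tag{12}$$

Define $\sigma_j=6\theta/b_j$ for $j\ne k$, and $\sigma_k=-\sum_{j\ne k}\sigma_jG_{jk}/G_{kk}$. Let $\delta=\sigma G$, so that $\delta_k=0$. We have $\delta\ge0$, because $G_{ij}-G_{ik}G_{kj}/G_{kk}$ is the Green function of the routing chain killed at $k$. By (3),
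$$\delta_j\le6\varepsilon^2\nu_jb_j,\qquad|\sigma_k|\le6\theta\varepsilon/b_k .$$

Put $\xi_k=\nu_k$, and $\xi_j=\eta_j+\delta_j$ for $j\ne k$. This vector is admissible, since $\varepsilon+6\varepsilon^2\le1$. Let $H=\sum_{j\ne k}a_j(\xi)/b_j$. Supermodularity, monotonicity and (10) give
$$\Phi(\xi)=\Phi(\xi)-\Phi(\nu)\le\sum_{j\ne k}\bigl[\Phi(\xi)-\Phi(\xi^{j\to\nu_j})\bigr]\le H .$$
Since $\xi-\nu\ge\delta$ and $D_jf\ge0$, (9) gives
$$\theta H\ge\alpha\Phi(\xi)\ge\sum_j\delta_j\pi^\xi(D_jf)=\sum_j\sigma_ja_j(\xi)\ge6\theta H-6\theta\varepsilon\,a_k(\xi)/b_k .$$
Thus $H\le\frac65\varepsilon\,a_k(\xi)/b_k$. In particular $a_k(\xi)>0$, since otherwise $f$ would be constant.

Finally, $m_k(\xi)=\rho_k/(1-\rho_k)\ge\sqrt{\rho_k}/(2b_k)$. So (10) gives
$$\Phi(\xi^{k\to0})\le\frac{a_k(\xi)}{b_k}\Bigl(\frac{6\varepsilon}5-\frac{\sqrt{\rho_k}}2\Bigr)<0 .$$
This contradicts (12), because $\xi^{k\to0}\ge\eta^{k\to0}$. This proves (b).

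### 7.4 The asymptotically exact bound

The lower bound in (c) is Theorem 1(b). For the upper bound put $\varepsilon=\sqrt{\alpha\kappa T_b}$. If $\varepsilon\ge1$ there is nothing to prove, so assume $\varepsilon<1$.

Let $s=\varepsilon/(T_b\max_ib_i)$. For $\sigma\ge0$ with $\sum_i\sigma_i\le s$,
$$(\sigma G)_j\le sG_{jj}\le\varepsilon\nu_jb_j\le\tfrac{\varepsilon}{2}(\mu_j-\nu_j). \tag{13}$$
So $\Psi(\sigma)=\Phi(\nu+\sigma G)$ is defined on this simplex. The measure $\pi^{\nu+\sigma G}$ is stationary for $P_t^\sigma$, and $f$ is integrable under it. Hence $\Psi(\sigma)=\lim_{t\to\infty}P_t^\sigma f(0)$, and $\Psi$ is convex by Lemma 5.

Put $u_k=\Psi(se_k)\ge0$. By (9), $u\ne0$, since $f$ is not constant. Fix $k$, and let
$$\eta=\nu+sG_{k\cdot},\qquad\eta'=\eta-se_k=\nu+s\,p_{k\cdot}G,\qquad m=m_k(\eta),\qquad m'=m_k(\eta').$$
Since $D_kf\ge0$, (9) gives $\alpha\Phi(\eta')=s\sum_jp_{kj}a_j(\eta')\le sa_k(\eta')$. The vectors $\eta$ and $\eta'$ differ only at $k$, so (10) and (11) yield
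$$(1-\alpha m/s)\,\Phi(\eta)=\Phi(\eta^{k\to0})\le(1-\alpha m'/s)\,\Phi(\eta').$$
Equivalently,
$$(1-\alpha m'/s)\bigl(u_k-\Psi(sp_{k\cdot})\bigr)\le\alpha\,\frac{m-m'}{s}\,u_k .$$

Here $\alpha m'/s\le\alpha/(sb_k)\le\varepsilon$. By (13),
$$\frac{m-m'}s=\frac{\mu_k}{(\mu_k-\eta_k)(\mu_k-\eta_k')}\le\frac1{(1-\varepsilon)v_k}.$$
Convexity and $\Psi(0)=0$ give $\Psi(sp_{k\cdot})\le\sum_jp_{kj}u_j$. Combining these bounds,
$$Ku\le\frac{\alpha}{(1-\varepsilon)^2}V^{-1}u,\qquad\text{and so}\qquad u\le\frac{\alpha}{(1-\varepsilon)^2}\,GV^{-1}u .$$
As $u\ge0$ and $u\neq0$, iterating the last inequality forces $\alpha T_v\ge(1-\varepsilon)^2$. That is, $\sqrt{\alpha T_v}+\sqrt{\alpha\kappa T_b}\ge1$, which proves (c). ∎
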